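# Large Signals at the Cosmological Collider from a Parity-Even Chemical Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rolling inflaton can produce heavy particles by adding a term linear in momentum to their dispersion relation. Such a term has been argued to require parity violation, so that it acts only on nonzero helicities and reaches the bispectrum only through loops. We show that this is not so. A parity-even dimension-5 operator, mixing a scalar with a massive spin-1 field, generates the linear term for helicity zero while preserving rotations and scale invariance. We find the particle production exactly for arbitrary heavy masses. The Boltzmann suppression disappears when the chemical potential reaches the sum of the two masses. The squeezed bispectrum then oscillates at tree level, at a frequency set by the scalar mass. At a fixed correction to the power spectrum, its amplitude grows faster with the chemical potential than that of the known tree-level mechanism.

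## 1 Introduction

A particle of mass $M$ present during inflation can make the squeezed bispectrum oscillate in the logarithm of the momentum ratio [1,2]. The frequency measures $M$, but the amplitude normally falls as $e^{-\pi M/H}$. Reaching masses well above the Hubble scale $H$ therefore needs another source of particles.

Wang and Xianyu [3] surveyed the inflaton couplings that could supply one in scale-invariant slow-roll inflation. They singled out the operators $\partial_\mu\phi\,\mathcal J^\mu/\Lambda$, which give a chemical potential $\lambda=\dot\phi_0/\Lambda$. They argued that production is enhanced only if the dispersion relation acquires a term linear in momentum, and that rotational invariance forces this term to be parity odd.

Later work has followed two routes; see [4] for a recent summary. The first uses the parity-odd, or helical, chemical potential [5–7]. It leaves helicity zero untouched, so the enhanced bispectrum starts at one loop. The fermion loop has now been computed [8–11], and its squeezed signal lies well below projected sensitivities, although larger oscillations occur near folded triangles [11].

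The second route, due to Bodas, Kumar and Sundrum [12], avoids the argument of [3] with a complex scalar whose $U(1)$ symmetry is explicitly broken. The breaking acts as an oscillating source. A linear breaking term gives a large tree-level signal, but its frequency is about $(\lambda-M)/H$, and the nonlocal signal of pair production stays Boltzmann suppressed [13]. A quadratic breaking term gives a loop signal [14].

In this paper we find a third route, a *longitudinal chemical potential*. The results are as follows.

1. A parity-even operator of the form $\partial_\mu\phi\,\mathcal J^\mu/\Lambda$ gives a term linear in momentum for helicity zero. This is a counterexample to the parity argument of [3].

2. For a scalar of mass $M$ and a spin-1 field of mass $m$, the occupation number of the scalar is exactly
$$
N_\sigma=\frac1{e^{2\pi\nu_\sigma}-1}+\frac{\sinh^2(\pi\lambda/2H)}{\sinh\pi\nu_\sigma\,(\cosh\pi\nu_\sigma+\cosh\pi\nu_B)},\tag{1}
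$$
where $\nu_\sigma=\sqrt{M^2/H^2-9/4}$ and $\nu_B=\sqrt{m^2/H^2-1/4}$.

3. The bispectrum oscillates at tree level with frequency $\nu_\sigma$. Near $\lambda=M+m$, its amplitude scales as $(\lambda/H)^3\,\delta P/P$ for equal masses and as $(\lambda/H)^{5/2}\,\delta P/P$ for $M<m$. Here $\delta P/P$ is the accompanying correction to the power spectrum. For masses comparable to $\lambda$, the mechanism of [12] gives $(\lambda/H)^2\,\delta P/P$ [4].

Several ingredients have precedents. Cubic topological couplings are known to destabilize massless $p$-form fields in flat space [15]. An inflaton-induced Higgs–$Z$ mixing appears as a small perturbation in [16]. A parameter resembling a chemical potential arises for a higher-derivative ghost-condensate spectator [17]. Exact solutions are known for inflaton–scalar mixing [18,19] and for chiral spin-2 mixing [20]. To our knowledge, the mechanism and the signals derived here have not been given before.

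Sec. 2 defines the signal and the model, and Sec. 3 explains why the parity argument fails. Sec. 4 solves the mode equations. Sec. 5 computes the bispectrum, and Sec. 6 compares it with earlier results.

## 2 The Oscillatory Signal and the Model

### 2.1 Conventions

We use the mostly-plus metric and set $H=1$, so that $a=-1/\tau$. Slow-roll corrections and gravitational interactions are neglected. With $\phi=\phi_0+\varphi$, the curvature perturbation is $\zeta=-\varphi/\dot\phi_0$, where $\dot\phi_0=(2\pi)^{-1}P_\zeta^{-1/2}\simeq3500$. The shape function of [3] is
$$
S=-\dot\phi_0\,(k_1k_2k_3)^2\langle\varphi_{\mathbf k_1}\varphi_{\mathbf k_2}\varphi_{\mathbf k_3}\rangle' ,\tag{2}
$$
where the prime removes the momentum delta function. For $k_3\ll k_1\simeq k_2$, we define the tree-level signal strength by
$$
S\supset f_{\rm NL}^{\rm(osc)}\Big(\frac{k_3}{k_1}\Big)^{1/2}\cos\Big(\nu_\sigma\ln\frac{k_3}{k_1}+\text{const}\Big).\tag{3}
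$$

### 2.2 A parity-even dimension-5 coupling

Take a real scalar $\sigma$ and a massive spin-1 particle. It is convenient to describe the latter by a two-form $B_{\mu\nu}$, with dual field strength $j^\mu=\frac12\epsilon^{\mu\nu\alpha\beta}\nabla_\nu B_{\alpha\beta}$. To the inflaton Lagrangian we add
$$
\mathcal L=-\frac12(\partial\sigma)^2-\frac12M^2\sigma^2+\frac12j_\mu j^\mu-\frac14m^2B_{\mu\nu}B^{\mu\nu}
+\frac1\Lambda\,\sigma j^\mu\partial_\mu\phi-\frac c\Lambda\,\sigma(\partial\phi)^2 .\tag{4}
$$
The third term is the standard two-form kinetic term. The fifth is the chemical potential, with $\mathcal J^\mu=\sigma j^\mu$. The last lets a single heavy particle convert into inflatons.

The theory also has a Proca form. Impose the definition of $j^\mu$ with a Lagrange multiplier $mA_\mu$, and eliminate $j^\mu$ and $B_{\mu\nu}$, which then appear algebraically. The three terms containing $B$ become
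$$
-\frac14F_{\mu\nu}F^{\mu\nu}-\frac12\Big(mA_\mu+\frac\sigma\Lambda\partial_\mu\phi\Big)^2 .\tag{5}
$$
No $\epsilon$ tensor remains. With $\phi$ and $\sigma$ ordinary scalars and $A_\mu$ an ordinary vector, both the theory and its rolling background preserve parity.

The parameters are protected by symmetries. Since $\nabla_\mu j^\mu=0$ identically, the chemical-potential operator respects the shifts of both $\phi$ and $\sigma$, as well as the gauge symmetry of $B$. The coupling $c$ is the only one that breaks the $\mathbb Z_2$ symmetry $(\sigma,B)\to-(\sigma,B)$, so it can naturally be small. We work to order $c^2$. Cubic couplings among the heavy fields are also $\mathbb Z_2$ odd, and with coefficients of order $c$ they enter the tree-level bispectrum at order $c^4$.

The last term of (4) displaces $\sigma$ by a constant. This only rescales the inflaton kinetic term by $1+2c^2\lambda^2/M^2$, which we absorb into $\phi$. From now on $\sigma$ denotes the fluctuation.

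Let $b_i=\frac12\epsilon_{ijk}B_{jk}$ and $e_i=B_{0i}$. The terms of $\sqrt{-g}\,\mathcal L$ containing $B$ are
$$
\frac{(\mathbf b'-\nabla\times\mathbf e)^2-(\nabla\cdot\mathbf b)^2}{2a^2}-\frac{m^2}2(\mathbf b^2-\mathbf e^2)
+\frac\sigma\Lambda\Big[\phi'\,\nabla\cdot\mathbf b-(\mathbf b'-\nabla\times\mathbf e)\cdot\nabla\phi\Big],\tag{6}
$$
where primes on fields denote $\partial_\tau$. The longitudinal part of $\mathbf e$ vanishes by its equation of motion. The transverse fields do not mix with the scalars, so they do not enter the tree-level bispectrum.

Write $\sigma=s/a$ and $\mathbf b_{\mathbf k}=-i\hat{\mathbf k}\,a\chi_{\mathbf k}$, so that $\nabla\cdot\mathbf b\to ka\chi$. Using $\phi_0'/\Lambda=a\lambda$ and $(1/a)''=0$, each heavy mode has the quadratic Lagrangian
$$
L_2=\frac12\Big[s'^2+\chi'^2-\big(k^2+a^2(M^2-2)\big)s^2-(k^2+a^2m^2)\chi^2\Big]+a\lambda k\,s\chi .\tag{7}
$$
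We treat (7) exactly. The remaining terms, with $\rho\equiv2c\lambda$, are
$$
L_{\rm int}=\rho\,a^2s\,\varphi'+\frac c\Lambda a^2\sigma\big[\varphi'^2-(\nabla\varphi)^2\big]+\frac\sigma\Lambda\big[\varphi'\,\nabla\cdot\mathbf b-\mathbf b'\cdot\nabla\varphi\big].\tag{8}
$$

## 3 Intuitive Picture of the Longitudinal Chemical Potential

A rotationally invariant bilinear that is linear in momentum has the form $X^\dagger(\mathbf k\cdot\mathbf V)X$, where $\mathbf V$ is a vector operator on the space of fields. Take $\mathbf k$ along $z$, and label the fields by spin $\ell$ and helicity $h$. The Wigner–Eckart theorem allows exactly two kinds of matrix element, up to conjugation:
$$
\langle\ell,h|V_z|\ell,h\rangle\propto h,\qquad
\langle\ell+1,h|V_z|\ell,h\rangle\propto\sqrt{(\ell+1)^2-h^2}.\tag{9}
$$
The first is the helical term of [3], and it is the only option for a single multiplet. The second needs two multiplets whose spins differ by one. It is even in $h$ and largest at $h=0$. Eq. (7) realizes it for $\ell=0$.

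Now neglect the expansion and let $p=k/a$. Eq. (7) gives
$$
(\omega^2-p^2-M^2)(\omega^2-p^2-m^2)=\lambda^2p^2 .\tag{10}
$$
For $m=M$ the two branches are $\omega^2=p^2\mp\lambda p+M^2$. These are the dispersion relations of a helical vector, but here both branches have helicity zero. For general masses, the product of the two roots $\omega^2$ is
$$
(p^2-mM)^2+\big[(m+M)^2-\lambda^2\big]p^2 .\tag{11}
$$
The gap of the lower branch therefore closes at $p=\sqrt{mM}$ when $\lambda=M+m$. Every mode redshifts through this momentum, so pairs are produced equally on all scales.

The mixing vanishes as $p\to0$. It thus leaves the late-time masses unchanged, which removes the main obstacle to large signals identified in [3]. Since the particles produced have helicity zero, each can convert into a single inflaton.

## 4 Mode Functions with a Longitudinal Chemical Potential

Let $x=-k\tau$ and $\kappa=\lambda/2>0$, and assume $\nu_\sigma,\nu_B>0$. The equations of motion are
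$$
\Big(\partial_x^2+1+\frac{\nu_\sigma^2+\frac14}{x^2}\Big)s=\frac{2\kappa}x\chi,\qquad
\Big(\partial_x^2+1+\frac{\nu_B^2+\frac14}{x^2}\Big)\chi=\frac{2\kappa}xs .\tag{12}
$$
At large $x$ the mixing dominates the mass terms. The two Bunch–Davies solutions are
$$
U_\pm=\begin{pmatrix}U^s_\pm\\U^\chi_\pm\end{pmatrix}\to\frac1{\sqrt2}\begin{pmatrix}1\\\pm1\end{pmatrix}e^{ix}(2x)^{\mp i\kappa},\tag{13}
$$
and the canonically normalized modes are $U_\pm/\sqrt{2k}$.

### 4.1 Equal mass parameters

For $\nu_\sigma=\nu_B=\nu$, the combinations $s\pm\chi$ decouple. Then $U_\pm=(1,\pm1)^Tu_{\pm\kappa}/\sqrt2$, with
$$
u_\kappa(x)=e^{\pi\kappa/2}\,\mathrm W_{-i\kappa,i\nu}(-2ix).\tag{14}
$$
The small-argument expansion of the Whittaker function gives
$$
u_\kappa\to\sum_\pm A_\pm(2x)^{\frac12\pm i\nu},\qquad
A_\pm=\frac{e^{-i\pi/4}e^{\pi(\kappa\pm\nu)/2}\,\Gamma(\mp2i\nu)}{\Gamma(\frac12+i\kappa\mp i\nu)} .\tag{15}
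$$
The occupation number of this mode is
$$
N(\kappa)=2\nu|A_-|^2=\frac{e^{2\pi\kappa}+e^{-2\pi\nu}}{2\sinh2\pi\nu}.\tag{16}
$$

### 4.2 Arbitrary masses

For $\nu_\sigma\ne\nu_B$, no constant rotation diagonalizes (12). We instead construct the late-time $\sigma$ mode as a series and find its behavior at large $x$.

**The series.** Define
$$
q=\tfrac12+i\nu_\sigma,\qquad \gamma_\pm=\tfrac12+\tfrac i2(\nu_\sigma\pm\nu_B),\qquad
d_n(x)=\frac{(-x^2/4)^n}{n!\,(1+i\nu_\sigma)_n},
$$
and set
$$
F=\frac{x^q}{\sqrt{\nu_\sigma}}\sum_{n\ge0}d_n(x)\begin{pmatrix}h_n\\ \dfrac{x}{2\kappa}(h_n-h_{n+1})\end{pmatrix},\qquad h_0=1 .\tag{17}
$$
This mode has positive frequency at late times and the same Wronskian norm as $U_\pm$. The first equation of (12) holds for any $h_n$. The second requires
$$
(n+\gamma_+)(n+\gamma_-)(h_{n+1}-h_n)-n(n+i\nu_\sigma)(h_n-h_{n-1})=-\kappa^2h_n .\tag{18}
$$
Since $\gamma_++\gamma_--1=i\nu_\sigma$, this is the recurrence of the continuous dual Hahn polynomials with parameters $(0,\gamma_+,\gamma_-)$. Its solution and generating function are [21, §9.3]
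$$
h_n={}_3F_2(-n,i\kappa,-i\kappa;\gamma_+,\gamma_-;1),
$$
$$
\sum_n\frac{(\gamma_-)_n}{n!}h_nt^n=(1-t)^{-\gamma_-+i\kappa}\,{}_2F_1(i\kappa,\gamma_++i\kappa;\gamma_+;t).\tag{19}
$$

**Large $n$.** The only singularity of (19) on the unit circle is at $t=1$. By the Gauss connection formula, the leading terms there are
$$
\sum_\pm\frac{\Gamma(\gamma_+)\Gamma(\pm2i\kappa)}{\Gamma(\pm i\kappa)\Gamma(\gamma_+\pm i\kappa)}(1-t)^{-\gamma_-\mp i\kappa}.
$$
Darboux's method and the duplication formula then give
$$
h_n=\sum_\pm C(\pm\kappa)(4n)^{\pm i\kappa}+O(1/n),\qquad
C(\kappa)=\frac{\Gamma(\gamma_+)\Gamma(\gamma_-)\Gamma(\frac12+i\kappa)}{2\sqrt\pi\,\Gamma(\gamma_++i\kappa)\Gamma(\gamma_-+i\kappa)} .\tag{20}
$$
In particular, $h_n$ is bounded and (17) converges for all $x$.

**Large $x$.** Write $F=\sum_\pm(\alpha_\pm U_\pm+\beta_\pm U_\pm^*)$. The asymptotic form (13) and that of the conjugate solutions continue to $|\arg x|\le\pi/2$. We can therefore read off $\alpha_\pm$ from the growing terms on the ray $x=-iy$, and $\beta_\pm$ from those on $x=iy$.

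On either ray, $d_n$ is peaked at $n=y/2$ with width $O(\sqrt y)$, and its phase is asymptotically constant across the peak. To leading order we may replace $4n$ by $2y$ in (20) and take $h_n$ out of the sum. What remains is a Bessel function,
$$
x^q\sum_nd_n=2^{i\nu_\sigma}\Gamma(1+i\nu_\sigma)\sqrt x\,\mathrm J_{i\nu_\sigma}(x).
$$
Its large-argument form, together with $y=xe^{\pm i\pi/2}$ on the two rays, gives
$$
\alpha_\pm=g\,e^{-i\pi q/2}e^{\pm\pi\kappa/2}C(\mp\kappa),\qquad
\beta_\pm=g\,e^{i\pi q/2}e^{\pm\pi\kappa/2}C(\pm\kappa),\tag{21}
$$
where $g=2^{i\nu_\sigma}\Gamma(1+i\nu_\sigma)/\sqrt{\pi\nu_\sigma}$.

**Occupation number.** We have $|g|^2=1/\sinh\pi\nu_\sigma$. From $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$,
$$
|C(\kappa)|^2=\frac{\cosh\pi(\nu_\sigma+2\kappa)+\cosh\pi\nu_B}{4\cosh\pi\kappa\,(\cosh\pi\nu_\sigma+\cosh\pi\nu_B)},
$$
$$
\sum_\pm e^{\pm\pi\kappa}|C(\pm\kappa)|^2=\frac12+\frac{e^{\pi\nu_\sigma}\sinh^2\pi\kappa}{\cosh\pi\nu_\sigma+\cosh\pi\nu_B}.\tag{22}
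$$
Inserting (22) in $N_\sigma=|\beta_+|^2+|\beta_-|^2$ gives (1). The occupation number of the longitudinal spin-1 mode follows by exchanging $\nu_\sigma$ and $\nu_B$.

There are three checks. The coefficients (21) satisfy $\sum_\pm(|\alpha_\pm|^2-|\beta_\pm|^2)=1$, which was not imposed. At $\kappa=0$, Eq. (1) is the de Sitter thermal factor. At $\nu_\sigma=\nu_B$ it equals $\frac12[N(\kappa)+N(-\kappa)]$, as (16) requires.

For large masses with $M<m$, the second term of (1) is approximately $e^{\pi(\lambda-\nu_\sigma-\nu_B)}$. The suppression thus ends at the threshold found in Sec. 3, and no mass degeneracy is needed.

## 5 Size of the Signal with a Longitudinal Chemical Potential

### 5.1 The squeezed limit

Two tree diagrams contribute at order $c^2$. One has the $\sigma\varphi\varphi$ vertex of (8) and one mixing insertion. The other has the $\sigma b\varphi$ vertex and two insertions. We compute both with the Schwinger–Keldysh rules of [22].

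**The mixed leg.** On the time-ordered branch, the external inflaton line is $K=(1+ix)e^{-ix}/2k^3$, with $K'=-xe^{-ix}/2k^2$. Attach it to a heavy propagator through one mixing insertion, and sum over the two branches of the insertion. This gives
$$
\Big\langle\varphi(0)\begin{pmatrix}s\\\chi\end{pmatrix}(\tau)\Big\rangle'=-\frac\rho{4k^2}\,\mathcal Y(x),
$$
$$
\mathcal Y=i\sum_{r=\pm}\Big\{U_rQ_r^*-U_r^*Q_r+\int_0^x\frac{d\tilde x}{\tilde x}e^{-i\tilde x}\big[U_r^*(x)U_r^s(\tilde x)-U_r(x)U_r^{s*}(\tilde x)\big]\Big\},\tag{23}
$$
where
$$
Q_r=\int_0^\infty\frac{dx}x\,e^{ix}U_r^s(x).
$$
Integrals to infinity carry the usual $i\epsilon$ prescription.

The last term of (23) contains only integer powers of $x$. The first two terms form a real solution of (12). Define $Y$ by its late-time behavior, $\mathcal Y^s\supset Y(2x)^q+\text{c.c.}$ The oscillating part of a soft $\sigma$ leg is then
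$$
\bar\sigma(\tau)=-\frac{\rho\,Y}{8k_3^3}(-2k_3\tau)^\Delta+\text{c.c.},\qquad\Delta=q+1 .\tag{24}
$$
Being real, it is the same on both branches. As in [2], it acts on the hard modes as a classical homogeneous background.

The other choices of soft leg do not affect (3). A soft $\varphi$ attached directly to the cubic vertex gives no oscillation. A soft $\mathbf b$ enters either through $\nabla\cdot\mathbf b$ or through $\hat{\mathbf k}_3\cdot\mathbf k_{1,2}$. The former carries an extra $k_3/k_1$, and the latter cancels at leading order under $\mathbf k_1\leftrightarrow\mathbf k_2$.

**The hard response.** Let a background $\bar\sigma=\epsilon(2x)^\Delta+\text{c.c.}$ change the hard power spectrum $P=1/2k^3$ by the fraction $\epsilon R+\text{c.c.}$ If $r(\Delta)$ is the contribution of a time-ordered cubic vertex, then $R=r(\Delta)+r(\Delta^*)^*$.

The $\sigma\varphi\varphi$ vertex gives
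$$
r_1=\frac{ic}\Lambda\int_0^\infty\frac{dx}{x^2}(2x)^\Delta e^{-2ix}(2x^2-2ix-1)=\frac c\Lambda e^{-i\pi\Delta/2}\Delta(\Delta+1)\Gamma(q).\tag{25}
$$
For homogeneous $\bar\sigma$, the $\sigma b\varphi$ vertex integrates by parts to $-\bar\sigma'\varphi\,\nabla\cdot\mathbf b/\Lambda$. The boundary term vanishes as $\tau\to0$. Either hard leg can be the mixed one, so
$$
r_2=-\frac{2ic}\Lambda\,\kappa\Delta\,I(\Delta),\qquad
I(\Delta)=\int_0^\infty\frac{dx}{x^2}(2x)^\Delta(1+ix)e^{-ix}\,\mathcal Y^\chi(x).\tag{26}
$$
Using $2c/\Lambda=\rho/\dot\phi_0$, the total response is $R=\rho\Delta\,\Xi/\dot\phi_0$, with
$$
\Xi=-(q+2)\Gamma(q)\sin\frac{\pi q}2-i\kappa\big[I(\Delta)-I(\Delta^*)^*\big].\tag{27}
$$
Combining (2), (24) and (27), we obtain for arbitrary masses
$$
\boxed{~S\supset\frac{\rho^2}{16}\,\Delta\,Y\,\Xi\,\Big(\frac{k_3}{k_1}\Big)^{\frac12+i\nu_\sigma}+\text{c.c.},\qquad
f_{\rm NL}^{\rm(osc)}=\frac{\rho^2}8|\Delta\,Y\,\Xi| .~}\tag{28}
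$$

The same mixed leg gives the correction to the power spectrum,
$$
\frac{\delta P}P=\frac{\rho^2}2\,\mathrm{Re}\Big[i\int_0^\infty\frac{dx}xe^{-ix}\mathcal Y^s\Big].\tag{29}
$$

### 5.2 Equal mass parameters

For $\nu_\sigma=\nu_B=\nu$, the signal has a closed form. Let $\mathcal Y_\kappa$ be (23) evaluated with the single function $u_\kappa$. Then $\mathcal Y^{s,\chi}=\frac12(\mathcal Y_\kappa\pm\mathcal Y_{-\kappa})$. Related integrals appear in helical vector exchange [23].

**Soft factor.** We use the Laplace transform [24, §13.23]
$$
\int_0^\infty\frac{dt}t\,e^{-t/2}\,\mathrm W_{\eta,\mu}(t)=\frac{\Gamma(\frac12+\mu)\Gamma(\frac12-\mu)}{\Gamma(1-\eta)}.
$$
After rotating the contour, it gives $Q=\pi e^{\pi\kappa/2}/[\cosh\pi\nu\;\Gamma(1+i\kappa)]$. The coefficient of $(2x)^q$ in $\mathcal Y_\kappa$ is $y_\kappa=i(A_+Q^*-A_-^*Q)$, or
$$
y_\kappa=\frac{i\pi e^{\pi\kappa}\Gamma(-2i\nu)}{\cosh\pi\nu}
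\left[\frac{e^{-i\pi q/2}}{\Gamma(\frac12+i\kappa-i\nu)\Gamma(1-i\kappa)}-\frac{e^{i\pi q/2}}{\Gamma(\frac12-i\kappa-i\nu)\Gamma(1+i\kappa)}\right].\tag{30}
$$
Hence $Y=\frac12(y_\kappa+y_{-\kappa})$.

**Hard factor.** The Wronskian of $u_\kappa$ implies
$$
\Big[\partial_x^2+1-\frac{2\kappa}x+\frac{\nu^2+\frac14}{x^2}\Big]\mathcal Y_\kappa=\frac{2e^{-ix}}x .
$$
At large $x$, $\mathcal Y_\kappa$ is $e^{-ix}$ times powers. Its transform $\mathcal M(\xi)=\int_0^\infty dx\,x^{\xi-1}e^{-ix}\mathcal Y_\kappa$ therefore exists for $\mathrm{Re}\,\xi>-\frac12$, and integration by parts gives
$$
\big[(\xi+\tfrac12)^2+\nu^2\big]\mathcal M(\xi)-2i(\xi+1-i\kappa)\mathcal M(\xi+1)=\frac{2\,\Gamma(\xi+1)}{(2i)^{\xi+1}} .\tag{31}
$$

We need $\mathcal M(q)$ and $\mathcal M(q+1)$. At $\xi=q-1$ the first bracket in (31) vanishes. At the same point $\mathcal M$ has a pole of residue $2^{1-q}y_\kappa^*$, coming from the term $y_\kappa^*(2x)^{1-q}$ in $\mathcal Y_\kappa$. The limit $\xi\to q-1$ thus fixes $\mathcal M(q)$, and setting $\xi=q$ fixes the next value:
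$$
2^q\mathcal M(q)=\frac{2\nu y_\kappa^*+i\Gamma(q)e^{-i\pi q/2}}{q-i\kappa},\qquad
i\mathcal M(q+1)=\frac{q\,\mathcal M(q)+\frac i2q\,\Gamma(q)(2i)^{-q}}{q+1-i\kappa}.\tag{32}
$$

By (26), $I(\Delta)$ is the part of $2^\Delta[\mathcal M(q)+i\mathcal M(q+1)]$ that is odd in $\kappa$. Repeating the calculation with $\nu\to-\nu$ and $y_\kappa^*\to y_\kappa$ gives $I(\Delta^*)$. We find
$$
I(\Delta)=\big[4\nu w_\kappa y_\kappa^*+2i\Gamma(q)e^{-i\pi q/2}t_\kappa\big]_{\rm odd},
$$
$$
I(\Delta^*)^*=-\big[4\nu w_{-\kappa}y_\kappa^*+2i\Gamma(q)e^{i\pi q/2}t_{-\kappa}\big]_{\rm odd},
$$
where
$$
w_\kappa=\frac{q+1}{q-i\kappa}-\frac q{q+1-i\kappa},\qquad t_\kappa=w_\kappa+\frac q{2(q+1-i\kappa)} .
$$
Substitution in (27) yields
$$
\begin{aligned}
\Xi={}&\Gamma(q)\sin\frac{\pi q}2\left\{-(q+2)+\frac{4\kappa^2(q+1)}{q^2+\kappa^2}-\frac{2\kappa^2q}{(q+1)^2+\kappa^2}\right\}\\
&-\frac{4i\kappa\nu\,q(q+1)(2q+1)}{(q^2+\kappa^2)\big[(q+1)^2+\kappa^2\big]}\,(y_\kappa^*-y_{-\kappa}^*).
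\end{aligned}\tag{33}
$$
Eqs. (28), (30) and (33) are the complete leading squeezed signal at order $c^2$, exact in $\kappa$ and $\nu$.

Two checks test the relative coefficients. First, under analytic continuation in $\kappa$, the apparent pole of (32) at $i\kappa=q$ cancels, because (30) gives $2\nu y_\kappa^*=-i\Gamma(q)e^{-i\pi q/2}$ there.

Second, let $\kappa\to\infty$ and ignore particle production. Then $\mathbf b$ acts as a Lagrange multiplier that sets the hard part of $\sigma$ equal to $\dot{\bar\sigma}\varphi/\dot\phi_0$. On shell, the mixing term becomes $-2$ times the $\sigma\varphi\varphi$ vertex. Accordingly, the curly bracket in (33) runs from $-(q+2)$ at $\kappa=0$ to $+(q+2)$ at $\kappa=\infty$.

**At threshold.** Take $\kappa=\nu\gg1$, where $N(\kappa)\simeq1$ and $y_{-\kappa}$ is exponentially small. Let $\vartheta=\frac\pi4+\arg\Gamma(q)$. Stirling's formula gives
$$
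y_\kappa\simeq\frac{\sqrt\pi}\nu e^{-i\vartheta}z,\qquad
\Xi\simeq\frac{\sqrt\pi}3\nu^2e^{i\vartheta}\big(5\sqrt2+8z^*\big),\qquad z=1-\sqrt2\;4^{-i\nu}.
$$
Up to relative corrections of order $1/\nu$,
$$
f_{\rm NL}^{\rm(osc)}\simeq\frac\pi{48}\,\rho^2\nu^2\,|z|\,\big|5\sqrt2+8z\big| .\tag{34}
$$
As the phase of $4^{-i\nu}$ varies, this lies between $0.10\,\rho^2\nu^2$ and $4.2\,\rho^2\nu^2$. It has no exponential suppression and no zeros.

### 5.3 Unequal masses

We now evaluate (28) by stationary phase. Let the masses be large, with $m/M>1$ and $\lambda-M-m$ held fixed. Only the lower branch of (10) is excited. Denote its polarization in $(s,\chi)$ space by $(\cos\theta,\sin\theta)$. Its group velocity $v=d\omega/dp$ obeys
$$
\omega v=p-\lambda\sin\theta\cos\theta .
$$
Since $x=p$, the WKB mode is
$$
\psi=\begin{pmatrix}\cos\theta\\\sin\theta\end{pmatrix}\sqrt{\frac p\omega}\,\exp\Big(i\int\frac{\omega\,dp}p\Big).
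$$
After production at $p\simeq\sqrt{mM}$, we have $U_+=\alpha\psi+\beta\psi^*$ with $|\beta|^2=|\alpha|^2-1=N_\sigma$.

**Soft factor.** The integral $Q_+$ has one stationary point, from $\psi^*$, where $\omega=p$. There the heavy particle converts resonantly into an inflaton. Eq. (10) gives $p=mM/\lambda$ and $\cot\theta=m/M$. Hence $Q_+=\beta T$, with
$$
|T|^2=\frac{2\pi\cos^2\theta}{p(1-v)}=\frac{2\pi m}{\lambda M}.\tag{35}
$$
The stationary point in the last term of (23) contributes only to the coefficient of $\psi^*$. The coefficient of $\psi$ in $\mathcal Y$ is therefore $Y_0=i\beta^*(\alpha T^*-\beta T)$, and $|Y|=|Y_0|/\sqrt{2M}$. We write
$$
|Y_0|^2=N_\sigma|T|^2Z^2,\qquad Z\equiv\frac{|\alpha T^*-\beta T|}{|T|}.
$$
The interference factor $Z$ lies between $\sqrt{1+N_\sigma}-\sqrt{N_\sigma}$ and $\sqrt{1+N_\sigma}+\sqrt{N_\sigma}$.

**Hard factor.** The on-shell terms in $I$ are stationary where $\omega=|p\pm M|$. On the lower branch, the only solution with $p>0$ is
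$$
p_r=\frac{2M(m^2-M^2)}{\lambda^2-4M^2},\qquad\omega=p_r-M .\tag{36}
$$
At threshold $p_r=2M(m+M)/(m+3M)$, which lies between $M$ and $\sqrt{mM}$. The resonance thus occurs after production, and it comes from the term $Y_0\psi$ in $I(\Delta)$. At this point
$$
\tan\theta=\frac{2M}\lambda,\qquad\omega(1-v)=M\,\frac{\lambda^2-4M^2}{\lambda^2+4M^2},
$$
so that
$$
|I|^2=8|Y_0|^2\,\frac{2\pi p_r^3\sin^2\theta}{\omega(1-v)}=|Y_0|^2\,\frac{64\pi Mp_r^3}{\lambda^2-4M^2}.
$$
This gives $|\Xi|\simeq\kappa|I|\sim M^{3/2}$. The contact term and the off-shell part of $\mathcal Y$ resonate at $p=M/2$ and contribute only $O(M)$. Up to relative corrections of order $M^{-1/2}$,
$$
f_{\rm NL}^{\rm(osc)}\simeq\frac\pi4\,\rho^2\,m\,\sqrt{\frac{8\pi p_r^3}{\lambda^2-4M^2}}\;N_\sigma Z^2 .\tag{37}
$$

For $N_\sigma\sim1$ this is of order $\rho^2M^{3/2}$. The equal-mass result (34) has an extra factor of $\sqrt M$. In that case $\omega+p=M$ for all $p<M$, so the soft particle can decay resonantly over a whole range of times.

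**Power spectrum.** The integral in (29) is dominated by the point $\omega=p$, where it equals $Y_0T^*$. Therefore
$$
\frac{\delta P}P\simeq\frac{\pi\rho^2m}{2\lambda M}\,(Z^2-1).\tag{38}
$$
This step also holds for equal masses, where comparison with (30) gives $Z=|z|$ at threshold.

## 6 Results and Discussions

A parity-even chemical potential can remove the Boltzmann suppression of a helicity-zero mode, and this mode reaches the bispectrum at tree level. Because the mixing with the inflaton is treated perturbatively, it is useful to compare mechanisms at equal $\delta P/P$.

For $M<m$ and $N_\sigma\sim1$, Eqs. (37) and (38) give $f_{\rm NL}^{\rm(osc)}\gtrsim\lambda^{5/2}|\delta P/P|$, up to a factor depending on $m/M$. For equal masses at threshold, we use $|z|^2-1=2\,\mathrm{Re}\,z$ in (34) and (38). At leading order in large $\nu=\lambda/2$,
$$
f_{\rm NL}^{\rm(osc)}\ge\frac{8-3\sqrt2}{24}\,\nu^3\,\Big|\frac{\delta P}P\Big| .\tag{39}
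$$
The complex scalar of [12], with mass parameter $\nu$, gives
$$
f_{\rm NL}^{\rm(osc)}\simeq\frac{\lambda^2-\nu^2}{8\sqrt2}\sqrt{\frac\lambda\nu}\;\frac{\delta P}P .\tag{40}
$$
This is Eq. (2.16) of [4] converted to the normalization (3). It does not include the additional diagram identified in [13]. For $\nu\sim\lambda$ it grows as $\lambda^2$.

As an example, take $\nu=\kappa=7$. Then $\lambda=14$, $\Lambda\simeq250$ and $\dot\phi_0/\Lambda^2\simeq0.06$. Eqs. (30) and (33) give $|Y|\simeq0.30$ and $|\Xi|\simeq780$, so
$$
f_{\rm NL}^{\rm(osc)}\simeq210\,\rho^2,\qquad\delta P/P\simeq0.5\,\rho^2 .
$$
For $\rho=0.1$ the signal is about $2$, with a half-percent correction to the power spectrum. Without the chemical potential, the same mass and mixing would give $4\times10^{-11}$.

The table compares three mechanisms at $\lambda=14$. The fermion entry is the small-mass result $\frac\pi2P_\zeta M^2\lambda^3$ of [8,11]. Our example lies near a maximum of the interference factor in (34), while (39) holds for any phase.

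| Mechanism | Envelope of $S$ | Frequency | Amplitude |
|---|---|---|---|
| Helical fermion, one loop | $(k_3/k_1)^2$ | $\simeq2\lambda$ | $10^{-5}M^2$ |
| Complex scalar, $\nu=7$ | $(k_3/k_1)^{1/2}$ | $\lambda-\nu$ | $18\,\delta P/P$ |
| Longitudinal, $\nu=7$ | $(k_3/k_1)^{1/2}$ | $\nu$ | $4\times10^2\,\delta P/P$ |

The mechanism also enhances the nonlocal signal in the collapsed trispectrum. That signal is proportional to $R^2$ times the pair amplitude of the late-time $\sigma$ particles. From (21), the modulus of this amplitude is
$$
\Big|\sum_\pm\alpha_\pm\beta_\pm\Big|=\frac{2\cosh\pi\kappa}{\sinh\pi\nu_\sigma}\,|C(\kappa)C(-\kappa)| .\tag{41}
$$
It is of order one at threshold for $M\lesssim m$. In the model of [12], the nonlocal signal remains of order $e^{-\pi\nu}$ [13].

These results have the following limits.

- **Parameter window.** As for helical gauge bosons [5], a large and controlled signal needs $\lambda$ within a few $H$ of $M+m$. Far below this the signal is exponentially small, and far above it perturbation theory fails.
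- **Small coupling.** Eq. (1) and the counterexample to the parity argument need no small coupling. The bispectrum calculation needs $\rho^2(1+N_\sigma)/M\ll1$, and the example has $c\simeq0.004$. This departs from the order-one couplings assumed in [3], but it is protected by symmetry and is imposed only to keep the calculation perturbative.
- **Backreaction and loops.** We have only estimated these. In the example, the produced energy density is at most of order $M^4\sim10^{-4}\dot\phi_0^2$. Decay rates are of order $\lambda^3/(16\pi\Lambda^2)\sim10^{-3}$.
- **Kinematics.** Eq. (28) is the leading squeezed term. The hard integrals extend to $x\sim\nu_\sigma$, so it applies for $k_3/k_1\ll1/\nu_\sigma$. We have not computed the full shape or its smooth background, which are needed to find the largest $\rho$ allowed by current data.

Finally, the second structure in (9) exists for every pair of adjacent spins. Whether it has consistent realizations beyond spins 0 and 1 is an open question.
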